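# Worldline Monte Carlo in Curved Space: Unbiased Estimators at Optimal Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Worldline Monte Carlo method, free of discretization error, for the heat kernel of an arbitrary Laplace-type operator in curved Euclidean space. Worldlines are replaced by short random polygons, which at large proper time $\beta$ are joined into a sparse random network. On any closed manifold, and for any spin and gauge field, the heat trace is obtained without bias and with relative error $\varepsilon$ at mean cost $O(1+\beta^2/\varepsilon^2)$. Neither undersampling nor oscillating Wilson lines cause an exponential growth in $\beta$. We prove that this cost is optimal, jointly in $\beta$ and $\varepsilon$, among algorithms valid for all bounded potentials. The method also gives an unbiased, finite-variance estimator of the renormalized one-loop effective action. All results are analytic, and no simulations are reported.

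## 1 Introduction

The worldline formalism expresses propagators and one-loop effective actions as particle path integrals [1, 2]. Its numerical version, Worldline Monte Carlo (WLMC), averages the interaction over an ensemble of free Brownian loops [3, 4]. Corradini and Muratori [5] carried this method to curved space. They slice the proper time, sample flat loops, and put the deviation of the metric from flatness into the weight, together with the measure and a counterterm. They tested the method for a scalar on spheres and hyperboloids. It needs a fictitious mass to stabilize the sampling, and it loses accuracy at large proper time.

In flat space, undersampling at large times has since been reduced by generating the loops in an auxiliary potential suited to the system [6], and by sampling with the full action [7]. In probability theory, bridges on manifolds are simulated with guided processes on a time grid [8], while randomized parametrix expansions remove the grid for diffusions in $\mathbb R^D$ [9]. The strongest result of the latter kind that we know is due to Blanchet, Jin and Liu [10]. They construct bounded unbiased estimators of short-time transition densities, and sample bridges in $\mathbb R^D$ exactly at a cost polynomial in the time horizon. For positive weights, interacting particle systems have a relative variance linear in time [11], and remain stable when the interaction is sparse [12].

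These long-time results rely on positivity, which is lost in the presence of spin or gauge fields. Even perfectly sampled loops then have an exponentially large relative variance. Moreover, the effective action requires control of the proper-time integral at both ends.

The aim of this work is a single method that covers these cases, with a proof that its cost cannot be improved. Our short-time estimator adapts the randomized parametrix of [9, 10] to manifolds and vector bundles. Our long-time estimator combines ideas from the stochastic mesh [13], from sparse particle systems [12] and from the cancellation of signed walkers [14]. To our knowledge, the new results are the cost bound without positivity (Theorem 2), its optimality (Theorem 3), and the estimator of the renormalized determinant (Theorem 4).

Section 2 examines the continuum limit of the method of [5]. Sections 3 and 4 treat bounded and large proper times. Section 5 discusses maximally symmetric spaces, Section 6 the effective action, and Section 7 the limitations. Two appendices contain the technical derivations.

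## 2 Worldline Monte Carlo with flat loops

Let us first recall the prescription of [5] for a scalar. Take $N$ steps of duration $h=\beta/N$, with $x_0=x_N=0$, increments $\Delta_k=x_k-x_{k-1}$ and midpoints $\bar x_k$. Loops are drawn with density proportional to

$$\exp\Big[-\frac1{2h}\sum_k\big(\Delta_k^2+\alpha x_k^2\big)\Big],\tag{1}$$

where $\alpha$ is the fictitious mass, as implemented in Appendix A of [5]. The kernel, divided by $(2\pi\beta)^{-D/2}$, is estimated by the average of

$$w_N=\prod_{k=1}^N\sqrt{g(\bar x_k)}\,\exp\Big[-\frac{(g_{\mu\nu}(\bar x_k)-\delta_{\mu\nu})\Delta_k^\mu\Delta_k^\nu}{2h}-hU(\bar x_k)\Big].\tag{2}$$

The kinetic term is normalized as in the continuum action. The potential $U=V+V_{TS}$ includes the time-slicing counterterm, which equals $-R(0)/8$ at the origin of normal coordinates.

**Proposition 1.**

(a) *Let $\alpha=0$, and suppose that $g_{\mu\nu}\ne\delta_{\mu\nu}$ somewhere in the connected coordinate domain. Then $\mathbb E\,w_N^2\ge ce^{cN}$ for some $c>0$ and all large $N$.*

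(b) *Fix $\alpha>0$, use normal coordinates, and put $u=\sqrt{\alpha/(\alpha+4)}$. As $N\to\infty$, in probability,*

$$w_N\longrightarrow\exp\Big\{\beta\Big[\frac{2+u}{24}R(0)-V(0)\Big]\Big\}.\tag{3}$$

The proof is in Appendix B. Without the mass, the number of loops needed for a fixed mean square error grows exponentially with $N$. With the mass, there is a bias, as was noted in [6], and (3) identifies its limit: the loops see only the base point. For small $\alpha$, (3) reproduces the first heat kernel coefficient $R/12-V$, which is consistent with the agreement found in [5] at moderate $\beta$. On the unit four-sphere, however, it gives $e^{(1+u/2)\beta}$, while the true normalized kernel grows as $3\beta^2/2$. We therefore abandon time slicing.

## 3 Worldline Monte Carlo without time slicing

Let $M$ be a connected complete Riemannian manifold of dimension $D$, carrying a Hermitian vector bundle of rank $r$ with unitary connection $\nabla=\partial+A$. We consider

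$$H=-\tfrac12g^{\mu\nu}\nabla_\mu\nabla_\nu+V,\qquad K_\beta(x,y)=\langle x|e^{-\beta H}|y\rangle,\tag{4}$$

where $V$ is smooth, bounded and Hermitian. This includes scalars, squared Dirac operators, $p$-forms and Yang–Mills fluctuations in Feynman gauge. Integrals over $M$ use the Riemannian volume.

To each point $y$ we assign, measurably, coordinates $z$ and a unitary frame on a ball $|z|<\rho$. The point $y$ sits at $z=0$, and $g_{\mu\nu}(0)=\delta_{\mu\nu}$. We assume that $\Lambda^{-2}\delta\le g\le\Lambda^2\delta$ on the ball, and that $g$, $A$ and their derivatives are bounded uniformly in $y$. A finite atlas provides such charts on any closed manifold, and isometries provide them on the hyperboloid.

Costs are counted in exact real arithmetic. One unit is charged for an elementary operation, a random draw, a change of chart or frame, or the evaluation of a background field or one of its derivatives at a point. Constants $C,c>0$ may depend on the background, but never on $\beta$, $\varepsilon$ or the endpoints.

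We use two standard facts [15]. If $k_t$ is the heat kernel of the free scalar, then $|K_t|\le e^{t\sup|V|}k_t$. Moreover, $\int k_t(x,y)\,dy\le1$, and $k_t\le Ct^{-D/2}$ on any bounded interval $0<t\le\beta_*$.

### 3.1 Links

Let $x$ have coordinate $z$ in the chart of $y$. Let $\chi$ be a smooth cutoff, equal to one near the origin and supported in $|z|\le\rho/(2\Lambda^2)$. The basic link is

$$P_t(x,y)=\chi(z)\,\frac{e^{-z^2/2t}}{(2\pi t)^{D/2}}\Big[1-\frac{\partial_\lambda g_{\mu\nu}(0)\,z^\lambda z^\mu z^\nu}{4t}-A_\mu(0)z^\mu\Big],\tag{5}$$

and its defect is

$$B_t(x,y)=-(\partial_t+H_x)P_t(x,y).\tag{6}$$

Both are explicit. They involve only $V$, $g$, $A$ and the first derivatives of $g$ and $A$ at the two ends. No geodesic or counterterm is needed.

Formula (5) is the case $J=1$ of a family of links of order $J\ge1$, constructed in Appendix A. For $J=1$, all constants depend on $V$ only through $\sup|V|$. For $J>1$ we also require bounded derivatives of $V$.

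A step of duration $t$ from $y$ is made by drawing a Gaussian $z$ in the chart of $y$, with variance $2\Lambda^4t$ per component. The step fails if $|z|\ge\rho$. Let $Q_t(x|y)$ be the resulting subprobability density with respect to the volume. It satisfies $Q_t\le Ct^{-D/2}$. Appendix A proves that, for $t\le\beta_*$,

$$|P_t(x,y)|+t^{-(J-1)/2}|B_t(x,y)|\le C\min\{Q_t(x|y),\,Q_t(y|x)\}.\tag{7}$$

Thus a link can be sampled from either end with a bounded weight.

### 3.2 Polygons

The function $s\mapsto\int K_{\beta-s}(x,w)P_s(w,y)\,dw$ tends to $K_\beta(x,y)$ as $s\to0$, and to $P_\beta(x,y)$ as $s\to\beta$. Its derivative is $-\int K_{\beta-s}B_s\,dw$, because $P_s(\cdot,y)$ is smooth and compactly supported. Hence $K=P+K*B$, where $*$ is convolution in space and time. Iterating gives the classical Volterra series [16],

$$K_\beta(x,y)=P_\beta(x,y)+\sum_{n\ge1}\int dt\int dx_1\cdots dx_n\,P_{t_0}(x_0,x_1)\prod_{i=1}^nB_{t_i}(x_i,x_{i+1}).\tag{8}$$

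Here $x_0=x$, $x_{n+1}=y$, and $dt$ runs over the simplex $t_0+\dots+t_n=\beta$, of volume $\beta^n/n!$.

To justify the iteration, note that the longest link lasts at least $\beta/(n+1)$. Bound that link by its supremum, and integrate the others using (7) and the bounds on $K$. Both the $n$th term and the remainder $K*B^{*n}$ are then at most $C^{n+1}(n+1)^{D/2}\beta^{n-D/2}/n!$, which is summable.

This estimate suggests growing the polygon from both ends, as in forward–reverse density estimation [17], and closing it across its longest link. The algorithm is the following.

1. Draw $n\ge1$ with probability $2^{-n}$, as in [10]. Draw $(t_0,\dots,t_n)$ uniformly on the simplex, and let $t_k$ be the largest duration.
2. For $i=0,\dots,k-1$, draw $x_{i+1}$ from $Q_{t_i}(\cdot|x_i)$. For $i=n,\dots,k+1$, draw $x_i$ from $Q_{t_i}(\cdot|x_{i+1})$.
3. If a step fails, return $W_\beta(x,y)=P_\beta(x,y)$. Otherwise return

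$$W_\beta(x,y)=P_\beta(x,y)+\frac{(2\beta)^n}{n!}\,\frac{P_{t_0}(x_0,x_1)\,B_{t_1}(x_1,x_2)\cdots B_{t_n}(x_n,x_{n+1})}{\prod_{i<k}Q_{t_i}(x_{i+1}|x_i)\prod_{i>k}Q_{t_i}(x_i|x_{i+1})}.\tag{9}$$

**Theorem 1.** *For $\beta\le\beta_*$ and all $x,y$, we have $\mathbb E\,W_\beta(x,y)=K_\beta(x,y)$. Every sample obeys*

$$|W_\beta(x,y)-P_\beta(x,y)|\le C\beta^{(J+1-D)/2},\tag{10}$$

*and the mean cost is bounded by a constant.*

*Proof.* By (7), the sampling density is positive wherever the integrand of (8) is nonzero. The second term of (9) is their ratio, so its mean is the absolutely convergent sum in (8). Using (7) and $t_k\ge\beta/(n+1)$, this term is at most

$$C\beta^{-D/2}\,(n+1)^{D/2}\,\frac{\big(2C\beta^{(J+1)/2}\big)^n}{n!}.$$

The supremum over $n\ge1$ gives (10). The cost is $O(n)$, and $\mathbb E\,n=2$. ∎

Open and closed worldlines are treated alike, and a polygon has on average two interior vertices. The constant in (10) grows with $\beta_*$, so large times need a further idea.

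## 4 Worldline Monte Carlo at large proper time

Now let $M$ be closed. We assume that its volume $\Omega$ is known and that uniform points can be drawn, for instance by rejection in the charts. Let $\lambda_0$ be the lowest eigenvalue of $H$, and write

$$Z(\beta)=\operatorname{Tr}e^{-\beta H}\ge e^{-\beta\lambda_0}.$$

We take $J=1$ and $\beta_*=2$.

### 4.1 Worldline networks

For $\beta>2$, put $L=\lfloor\beta\rfloor$ and $\tau=\beta/L\in[1,2)$. Multiplying $L$ polygon weights would give a variance exponential in $L$. We let the worldlines interfere after each time $\tau$ instead. The network has $m$ nodes per layer and $q$ parents per node, and every use of $W_\tau$ is a fresh sample.

1. Layer $0$ consists of $m$ copies of $y$, each with amplitude $\psi_{0,i}=\mathbb 1$.
2. For $\ell=1,\dots,L-1$, and independently for $i=1,\dots,m$, draw a uniform point $x_{\ell,i}$ and independent uniform labels $j_1,\dots,j_q\in\{1,\dots,m\}$. Set
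$$\psi_{\ell,i}=\frac\Omega q\sum_{a=1}^qW_\tau(x_{\ell,i},x_{\ell-1,j_a})\,\psi_{\ell-1,j_a}.\tag{11}$$
3. Return
$$\hat K=\frac1m\sum_{j=1}^mW_\tau(x,x_{L-1,j})\,\psi_{L-1,j}.\tag{12}$$

By Theorem 1 there is a constant $\gamma$ such that every sample satisfies

$$\big|\Omega e^{\tau\lambda_0}W_\tau\big|^2\le\gamma\tag{13}$$

in operator norm. Choosing $\gamma$ requires only an upper bound on $\lambda_0$, which any trial state supplies. We take

$$q=\lceil2\gamma\rceil,\qquad m=\lceil2\gamma L\rceil.\tag{14}$$

The number of parents does not grow with $\beta$, so the mean cost is $O(Lmq)=O(\beta^2)$.

### 4.2 Mean and variance

Use the probability measure $dx/\Omega$, and let

$$T(x,y)=\Omega e^{\tau\lambda_0}K_\tau(x,y).$$

This is the kernel of $e^{-\tau(H-\lambda_0)}$, an operator of norm one. By (13), $|T(x,y)|\le\sqrt\gamma$, and in particular $\gamma\ge1$. The Cauchy–Schwarz inequality applied to the first and last factors then gives $|T^k(x,y)|\le\gamma$ for all $k\ge1$.

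Measure amplitudes in the Hilbert–Schmidt norm, put $\tilde\psi_{\ell,j}=e^{\ell\tau\lambda_0}\psi_{\ell,j}$, and define

$$f_\ell(x')=\frac1m\sum_jT(x',x_{\ell,j})\tilde\psi_{\ell,j},\qquad a_\ell=\mathbb E\|f_\ell\|_{L^2}^2,\qquad b_\ell=\mathbb E|\tilde\psi_{\ell,j}|^2.\tag{15}$$

By symmetry $b_\ell$ does not depend on $j$. Initially $a_0\le r\gamma$ and $b_0=r$.

Condition on the layers before $\ell$, and on $x_{\ell,i}=x'$. Then $\tilde\psi_{\ell,i}$ is an average of $q$ independent terms. Each has mean $f_{\ell-1}(x')$ and mean square at most $\gamma m^{-1}\sum_j|\tilde\psi_{\ell-1,j}|^2$. Therefore

$$b_\ell\le a_{\ell-1}+\frac\gamma q\,b_{\ell-1}.\tag{16}$$

Next condition only on the earlier layers. Then $f_\ell$ is an average of $m$ independent elements of $L^2$ with mean $Tf_{\ell-1}$. Since $\|T\|=1$,

$$a_\ell\le a_{\ell-1}+\frac\gamma m\,b_\ell.\tag{17}$$

These two inequalities contain the mechanism. The noise on individual amplitudes is contracted by $\gamma/q\le1/2$ at each layer, and it enters the propagated signal only with a factor $1/m$. No positivity has been used.

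Put $A_\ell=r\gamma(1+2\gamma/m)^\ell$, so that $a_0\le A_0$ and $b_0\le2A_0$. If $a_{\ell-1}\le A_{\ell-1}$ and $b_{\ell-1}\le2A_{\ell-1}$, then (16) gives $b_\ell\le2A_{\ell-1}\le2A_\ell$, and (17) gives $a_\ell\le A_\ell$. By induction and (14),

$$b_\ell\le2er\gamma\qquad(0\le\ell<L).\tag{18}$$

Finally, consider

$$X_\ell=\frac1m\sum_jT^{L-\ell}(x,x_{\ell,j})\tilde\psi_{\ell,j}\quad(\ell<L),\qquad X_L=\Omega e^{\beta\lambda_0}\hat K.$$

The conditional means found above show that this sequence is a martingale. It starts at $X_0=\Omega e^{\beta\lambda_0}K_\beta(x,y)$. Each increment is an average of $m$ conditionally independent centered terms, so its mean square is at most $\gamma^2\cdot2er\gamma/m$. The increments are orthogonal, and we obtain

$$\mathbb E\hat K=K_\beta(x,y),\qquad\mathbb E|\hat K-K_\beta(x,y)|^2\le\frac{2er\gamma^3L}{m\,\Omega^2}e^{-2\beta\lambda_0}\le\frac{er\gamma^2}{\Omega^2}e^{-2\beta\lambda_0}.\tag{19}$$

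For $\beta\le2$ we simply set $\hat K=W_\beta$. For every $\beta$, the trace is estimated by

$$\hat Z=\Omega\operatorname{Re}\operatorname{tr}\hat K(y,y),\qquad y\text{ uniform}.$$

**Theorem 2.** *Let $M$ be closed. For every $\beta>0$ and $0<\varepsilon\le1$, averages of $\hat K$ and $\hat Z$ give unbiased estimates of $K_\beta(x,y)$ and $Z(\beta)$, with root mean square error at most $\varepsilon Z(\beta)$, at mean cost*

$$C\big(1+\beta^2/\varepsilon^2\big).\tag{20}$$

*The constant depends on $V$ only through $\sup|V|$.*

*Proof.* For $\beta>2$, (19) and $|T^L(y,y)|\le\gamma$ bound both variances by $Ce^{-2\beta\lambda_0}\le CZ^2$.

For $\beta\le2$, we have $P_\beta(y,y)=(2\pi\beta)^{-D/2}\mathbb 1$, independently of $y$. So (10) bounds both variances by $C\beta^{2-D}$. It also gives $Z\ge c\beta^{-D/2}$ for small $\beta$, and $Z\ge e^{-\beta\lambda_0}$ extends this bound to all $\beta\le2$.

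In both cases one sample has variance at most $C\min(\beta^2,1)Z^2$ and mean cost at most $C(1+\beta^2)$. Averaging $\lceil C\min(\beta^2,1)/\varepsilon^2\rceil$ samples gives (20). ∎

For an uncharged scalar, which is the case studied in [5], the error is also relative to the kernel itself. Indeed $K_1$ lies between two positive constants. The factorization $K_\beta=K_1K_{\beta-2}K_1$ then makes all values of $K_\beta$ comparable, so $K_\beta(x,y)\ge cZ$ for $\beta>2$. For $\beta\le2$ the same bound holds on the diagonal, where both sides are of order $\beta^{-D/2}$.

### 4.3 Optimality

We now show that (20) cannot be improved, using the classical method of random bumps [18]. Fix any closed manifold and connection. Let $\Phi(V)$ denote either $Z(\beta)$ or $\operatorname{tr}K_\beta(x,x)$.

**Theorem 3.** *Let $\varepsilon\le\min(1,\beta)/16$. Suppose that an algorithm accesses $V$ through point evaluations, and estimates $\Phi(V)$ with relative root mean square error at most $\varepsilon$ for every smooth scalar $V$ with $|V|\le1$. It may be biased, randomized and adaptive. Then its mean number of evaluations, in the worst case over $V$, is at least*

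$$\frac{\beta^2}{96\,\varepsilon^2}.\tag{21}$$

*Proof.* Take smooth bumps $0\le\chi_i\le1$, $i=1,\dots,k$, with disjoint supports. Choose them so that, as $k\to\infty$, both the largest volume of a support and $\int(1-\sum_i\chi_i)$ tend to zero. Let $V=\sum_is_i\chi_i$, where the $s_i$ are independent signs with mean $\theta=\pm\delta$, and $\delta=4\varepsilon/\beta\le1/4$.

For every bounded function $\varphi$, the integral $\int\varphi V$ tends in probability to $\theta\int\varphi$. The $n$th term in the Dyson series of $\Phi$ has the form

$$\int_{M^n}F_n(w_1,\dots,w_n)\,V(w_1)\cdots V(w_n),$$

and domination by the free scalar kernel gives $\|F_n\|_{L^1}\le C(\beta)\beta^n/n!$. Products of bounded functions span a dense subspace of $L^1(M^n)$. Hence each term converges in probability to its value at $V=\theta$. The series converges uniformly for $|V|\le1$, so

$$\Phi(V)\to e^{-\beta\theta}\Phi(0)=e^{\mp4\varepsilon}\Phi(0)\quad\text{in probability},\qquad\Phi(0)>0.$$

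By Chebyshev's inequality, the output has relative error at most $3\varepsilon$ with probability at least $8/9$. Also $(1+3\varepsilon)e^{-4\varepsilon}<1<(1-3\varepsilon)e^{4\varepsilon}$. For large $k$, comparing the output with $\Phi(0)$ therefore identifies the sign of $\theta$ with probability at least $3/4$, under either hypothesis.

The two laws of the record of the computation thus have total variation distance at least $1/2$. By Pinsker's inequality, their relative entropy is at least $1/2$. Each evaluation, even if it includes derivatives, reveals at most one new sign. By the chain rule, it contributes at most $\delta\log\frac{1+\delta}{1-\delta}\le3\delta^2$ to the relative entropy. The mean number of evaluations is therefore at least $1/(6\delta^2)$, which is (21). ∎

If $\beta<16\varepsilon$, the cost (20) is already bounded by a constant. Hence, for all $\beta>0$ and $\varepsilon\le1/16$, the complexity of the heat trace is of order exactly $1+\beta^2/\varepsilon^2$.

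## 5 Case study: maximally symmetric spaces

Consider a charged scalar on the unit two-sphere around a monopole of flux $4\pi\nu$, with $2\nu$ a positive integer. Its heat trace is [19]

$$Z_\nu(\beta)=\sum_{l=\nu,\nu+1,\dots}(2l+1)\,e^{-\beta[l(l+1)-\nu^2]/2}.\tag{22}$$

Suppose that Brownian loops on the sphere, and their Wilson phases $e^{i\vartheta}$, could be sampled exactly at no cost. We would have $\mathbb E\cos\vartheta=Z_\nu/Z_0$, while $\mathbb E\cos^2\vartheta=\frac12(1+Z_{2\nu}/Z_0)\ge\frac12$. The relative second moment would be at least

$$\frac{Z_0^2}{2Z_\nu^2}\sim\frac{e^{\nu\beta}}{2(2\nu+1)^2}\qquad(\beta\to\infty).\tag{23}$$

So exact bridge sampling alone would need of order $e^{\nu\beta}/\varepsilon^2$ loops. The network needs $O(\beta^2/\varepsilon^2)$ operations.

On the hyperboloid, Theorem 1 applies on any bounded range of $\beta$. But no algorithm can achieve polynomial cost in $\beta$ for all potentials with $|V|\le1$, as we now show.

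Let $\lambda_*=(D-1)^2/8$ be the bottom of the free spectrum, so that $k_\beta(x,x)\le Ce^{-\beta\lambda_*}$ for $\beta\ge1$. Fix a radius such that a ball of that radius has lowest Dirichlet eigenvalue at most $\lambda_*+\frac12$. Consider a smooth well $-1\le V\le0$, equal to $-1$ on such a ball and supported in a slightly larger one, centered within distance $\eta\beta$ of $x$.

Keep only the paths that reach the ball at time $\eta\beta$ and stay in it until time $(1-\eta)\beta$. For large $t$, the free kernel obeys $k_t\ge ce^{-Ct}$ up to distance $2t$ [20]. We obtain

$$K_\beta(x,x)\ge c\,e^{\beta(1/2-\lambda_*-C\eta)}.$$

For small fixed $\eta$ this is exponentially larger than $k_\beta(x,x)$. There are at least $ce^{(D-1)\eta\beta}$ disjoint positions for the well.

Suppose an algorithm with relative error $1/16$ makes, at $V=0$, a mean number of evaluations below one ninth of the number of positions. Then some position is probed with probability at most $1/9$. With the well placed there, the algorithm returns an approximation to the $V=0$ value with probability at least $7/9$, a contradiction. Thus compactness cannot simply be dropped from Theorem 2.

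## 6 An extension to effective actions

Let $M$ be closed and $H>0$, and define

$$\Gamma_{\rm eff}=\tfrac12\log\det H=-\tfrac12\zeta'(0),\qquad\zeta(s)=\frac1{\Gamma(s)}\int_0^\infty\beta^{s-1}Z(\beta)\,d\beta.$$

The potential need not be positive pointwise.

For $\beta\le1$ we use links of order $J=D$. By Appendix A,

$$\operatorname{tr}P_\beta(y,y)=\sum_{j=0}^Dc_j(y)\,\beta^{(j-D)/2},$$

with explicit local coefficients $c_j$. By (10), $\operatorname{tr}(K_\beta-P_\beta)(y,y)=O(\beta^{1/2})$. Split the integral defining $\zeta$ at $\beta=1$, integrate the powers explicitly, and use $1/\Gamma(s)=s+\gamma_Es^2+\cdots$. The result is

$$\zeta'(0)=\int dy\,\kappa(y)+\int_0^1\frac{d\beta}\beta\int dy\,\operatorname{tr}(K_\beta-P_\beta)(y,y)+\int_1^\infty\frac{d\beta}\beta Z(\beta),\tag{24}$$

where

$$\kappa=\gamma_Ec_D-\sum_{j<D}\frac{2c_j}{D-j}.$$

Now draw a uniform point $y$. Draw $\beta_1\in(0,1)$ with density $1/(2\sqrt\beta)$, and $\beta_2\in(1,\infty)$ with density $3\beta^{-4}$. Return

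$$\hat\Gamma=-\frac12\operatorname{Re}\Big[\Omega\,\kappa(y)+\frac{2\Omega}{\sqrt{\beta_1}}\operatorname{tr}(W_{\beta_1}-P_{\beta_1})(y,y)+\frac{\beta_2^3}3\hat Z(\beta_2)\Big].\tag{25}$$

**Theorem 4.** *In any dimension, $\hat\Gamma$ has mean $\Gamma_{\rm eff}$, finite variance and finite mean cost. Hence the renormalized effective action is obtained with error $\varepsilon$ at mean cost $O(\varepsilon^{-2})$, with neither an ultraviolet nor an infrared cutoff on the proper time.*

*Proof.* The three terms are unbiased for those of (24), by Theorems 1 and 2. The first is bounded, and so is the second, by (10) with $J=D$. The third has second moment at most $C\int_1^\infty\beta^2Z(\beta)^2d\beta$, which is finite because $\lambda_0>0$. The mean cost is at most $C(1+\mathbb E\beta_2^2)=4C$. ∎

The ultraviolet divergences cancel in each sample, so their subtraction does not amplify the noise.

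The massless minimally coupled scalar, with its zero mode removed, is also covered. Replace $W_\tau$ by $W_\tau-1/\Omega$ in the network, and $\lambda_0$ by the first nonzero eigenvalue $\lambda_1$. Section 4.2 used only the operator norm of $T$ and the bound (13). It therefore yields an unbiased estimate of $Z-1$ with second moment at most $Ce^{-2\beta\lambda_1}$. Use this estimate in the last term of (25), or $\hat Z-1$ when $\beta_2\le2$, and replace $c_D$ by $c_D-1/\Omega$ in $\kappa$.

## 7 Conclusions and Outlook

We have replaced the time-sliced curved-space WLMC of [5] by estimators that are exactly unbiased and apply to any Laplace-type operator. On closed manifolds their cost is of order $1+\beta^2/\varepsilon^2$, which is optimal, and they give the renormalized determinant with finite variance.

The results have several limits. The constants grow with the dimension, the volume and the field strengths, and we have not optimized them. In particular, nothing is claimed about the many-body sign problem. Optimality refers to potentials about which only a uniform bound is known, and a fixed smooth background may admit faster methods. For distant endpoints at small $\beta$, the error is controlled on the scale $Z(\beta)$, not on that of the exponentially small kernel.

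A numerical study is the natural next step. Links adapted to boundaries would extend the method to Casimir energies in curved space.

## Appendix A. Construction of the links

In the chart of $y$, write

$$H=-\tfrac12g^{\mu\nu}\partial_\mu\partial_\nu+\mathsf b^\mu\partial_\mu+\mathsf c,\qquad\mathsf b^\mu=\tfrac12g^{\lambda\sigma}\Gamma^\mu_{\lambda\sigma}-g^{\mu\nu}A_\nu.$$

The potential enters only through $\mathsf c$. Set $z=\sqrt t\,\xi$, and let a subscript $(k)$ denote the Taylor term of degree $k$, taken to be zero for $k<0$. Then

$$tH=-\tfrac12\partial_\xi^2+\sum_{k=1}^Jt^{k/2}H_k+t^{(J+1)/2}H_{\rm rem},$$

$$H_k=-\tfrac12g^{\mu\nu}_{(k)}(\xi)\,\partial_\mu\partial_\nu+\mathsf b^\mu_{(k-1)}(\xi)\,\partial_\mu+\mathsf c_{(k-2)}(\xi),$$

with derivatives now taken in $\xi$. The second-order operator $H_{\rm rem}$ has coefficients bounded by $C(1+|\xi|)^{J+1}$. For $J=1$ this bound needs no derivative of $\mathsf c$.

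With $\phi=(2\pi)^{-D/2}e^{-\xi^2/2}$ and matrix polynomials $p_j$, define

$$P_t(x,y)=\chi(z)\,t^{-D/2}\phi(\xi)\sum_{j=0}^Jt^{j/2}p_j(\xi),\qquad p_0=\mathbb 1.\tag{26}$$

Direct differentiation, with $\partial_t$ taken at fixed $z$, gives

$$\big(t\partial_t-\tfrac12\partial_\xi^2\big)\big[t^{(j-D)/2}\phi\,p\big]=\tfrac12t^{(j-D)/2}\phi\,\big(j+\xi\cdot\partial-\partial^2\big)p.$$

All orders up to $J$ therefore cancel in $t(\partial_t+H)P_t$ provided that

$$\tfrac12\big(j+\xi\cdot\partial-\partial^2\big)p_j=-\sum_{k=1}^j\phi^{-1}H_k(\phi\,p_{j-k}),\qquad1\le j\le J.\tag{27}$$

The operator on the left is triangular in the degree, with positive diagonal entries. So (27) has a unique polynomial solution, found in finitely many operations. The coefficients used in Section 6 are $c_j=(2\pi)^{-D/2}\operatorname{tr}p_j(0)$.

For $j=1$, put $\omega(\xi)=\partial_\lambda g_{\mu\nu}(0)\xi^\lambda\xi^\mu\xi^\nu$. One finds

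$$\phi^{-1}H_1\phi=\tfrac12\omega-\tfrac18\partial^2\omega+A_\mu(0)\xi^\mu.$$

Hence $p_1=-\omega/4-A_\mu(0)\xi^\mu$, which gives (5).

The uncancelled terms in $B_t$ are bounded by $t^{(J-1-D)/2}\phi$ times a polynomial in $|\xi|$. Terms with derivatives of $\chi$ are supported away from $z=0$, where the Gaussian absorbs any power of $t$. Thus

$$|P_t|+t^{-(J-1)/2}|B_t|\le Ct^{-D/2}e^{-z^2/4t}.\tag{28}$$

On the support of $\chi$ we have $d(x,y)\le\Lambda|z|\le\rho/(2\Lambda)$. So $y$ lies in the chart of $x$, with a coordinate $z'$ satisfying $|z'|\le\Lambda\,d(x,y)\le\Lambda^2|z|$. Since

$$Q_t(x|y)=\frac{e^{-z^2/(4\Lambda^4t)}}{(4\pi\Lambda^4t)^{D/2}\sqrt{g(z)}},$$

both $Q_t(x|y)$ and $Q_t(y|x)$ are at least $ct^{-D/2}e^{-z^2/4t}$ there. Together with (28), this proves (7).

## Appendix B. Continuum limit of flat loops

**Proof of Proposition 1(a).** In $\mathbb E\,w_N^2$, each step contributes the factor

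$$(2\pi h)^{-D/2}\det g\;e^{-(2g-\delta)_{\mu\nu}\Delta^\mu\Delta^\nu/2h}\,e^{-2hU}.$$

Let $g_i$ be the eigenvalues of $g$ at a point. The supremum of $\det g/\sqrt{\det S}$, over positive matrices $S>2g-\delta$, is $\prod_ig_i/\sqrt{2g_i-1}$, or infinity if some $g_i\le\frac12$. It is at least one, and it exceeds one at any point $x_*$ where $g\ne\delta$.

By continuity, for small $\eta>0$, every point has a surrounding ball and a constant positive matrix $S$ such that, throughout the ball,

$$2g-\delta\le S,\qquad\det g\ge e^{-\eta}\sqrt{\det S}.$$

Around $x_*$ we may replace $e^{-\eta}$ by $e^{3\eta}$.

Choose a continuous loop that rests at $x_*$ for half of the time. Divide it into finitely many arcs, each contained in one such ball, with the resting period as one arc. Restrict the integral to a thin tube around this loop, where $U$ is bounded. Apart from the potential, each step factor is then at least $e^{-\eta}$, or $e^{3\eta}$ on the resting arc, times a normalized Gaussian density of covariance $hS^{-1}$.

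It follows that $\mathbb E\,w_N^2\ge ce^{\eta N}\mathsf p_N$. Here $\mathsf p_N$ is the probability that a Gaussian bridge with these piecewise constant covariances stays in the tube. As $N\to\infty$, this bridge converges in law to a nondegenerate continuous Gaussian bridge, which gives positive probability to every open tube. Hence $\liminf\mathsf p_N>0$. ∎

**Proof of Proposition 1(b).** Put $\xi_k=x_k/\sqrt h$. The covariance of each component is the Dirichlet Green function of $\alpha$ minus the lattice Laplacian. It decays exponentially in $|j-k|$. It also agrees with the Green function $G$ of the infinite lattice, up to terms exponentially small in the distance from the ends. That function obeys

$$G_0=\frac1{\sqrt{\alpha(\alpha+4)}},\qquad(2+\alpha)G_0-2G_1=1.$$

On the infinite lattice, the rescaled midpoint $\bar\xi$ and increment $\Delta\xi$ are independent. Their variances per component are

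$$\sigma_{\rm mid}=\frac{G_0+G_1}2=\frac{1-u}{4u},\qquad\sigma_{\rm inc}=2(G_0-G_1)=1-u.$$

With probability tending to one, $\max_k|\xi_k|\le\log N$. On this event, the expansion $g_{\mu\nu}=\delta_{\mu\nu}-\frac13R_{\mu\lambda\nu\sigma}x^\lambda x^\sigma+O(|x|^3)$ gives

$$\log w_N=\frac h6\sum_k\Big[R_{\mu\lambda\nu\sigma}\,\Delta\xi_k^\mu\,\bar\xi_k^\lambda\,\Delta\xi_k^\nu\,\bar\xi_k^\sigma-R_{\mu\nu}\,\bar\xi_k^\mu\bar\xi_k^\nu\Big]-\beta U(0)+o(1).$$

By Wick's theorem and the exponential decay, the first term has variance $O(Nh^2)\to0$. Its mean tends to

$$\tfrac16\beta R(0)\,\sigma_{\rm mid}(\sigma_{\rm inc}-1)=-\tfrac1{24}\beta R(0)(1-u).$$

Adding $-\beta U(0)=\beta R(0)/8-\beta V(0)$ gives (3). ∎

## References

[1] C. Schubert, Phys. Rept. 355 (2001) 73.

[2] F. Bastianelli and P. van Nieuwenhuizen, *Path Integrals and Anomalies in Curved Space*, Cambridge University Press (2006).

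[3] H. Gies and K. Langfeld, Nucl. Phys. B 613 (2001) 353.

[4] J. P. Edwards et al., Annals Phys. 411 (2019) 167966.

[5] O. Corradini and M. Muratori, *A Monte Carlo Approach to the Worldline Formalism in Curved Space*, arXiv:2006.02911.

[6] I. Ahumada and J. P. Edwards, *Monte Carlo generation of localised particle trajectories*, arXiv:2304.10518.

[7] *Event-chain Monte Carlo for path-integral quantum mechanics*, arXiv:2612.29192.

[8] M. H. Jensen and S. Sommer, arXiv:2105.13190; M. Corstanje, F. van der Meulen, M. Schauer and S. Sommer, arXiv:2403.05409.

[9] V. Bally and A. Kohatsu-Higa, Ann. Appl. Probab. 25 (2015) 3095; P. Andersson and A. Kohatsu-Higa, Bernoulli 23 (2017) 2028. For a higher-order version, see P. Andersson, A. Kohatsu-Higa and T. Yuasa, Stoch. Proc. Appl. 130 (2020) 5543.

[10] J. Blanchet, J. Jin and H. Liu, *Exact Simulation of Multivariate Diffusions and Bridges*, arXiv:2610.11330.

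[11] F. Cérou, P. Del Moral and A. Guyader, Ann. Inst. H. Poincaré Probab. Statist. 47 (2011) 629; N. Whiteley, N. Kantas and A. Jasra, Stoch. Proc. Appl. 122 (2012) 1840.

[12] N. Whiteley, A. Lee and K. Heine, arXiv:1309.2918; D. Sen, arXiv:1904.09623.

[13] M. Broadie and P. Glasserman, J. Comput. Finance 7 (2004) 35.

[14] D. M. Arnow, M. H. Kalos, M. A. Lee and K. E. Schmidt, J. Chem. Phys. 77 (1982) 5562; G. H. Booth, A. J. W. Thom and A. Alavi, J. Chem. Phys. 131 (2009) 054106; L.-H. Lim and J. Weare, SIAM Rev. 59 (2017) 547.

[15] B. Güneysu, *Covariant Schrödinger Semigroups on Riemannian Manifolds*, Birkhäuser (2017); A. Grigor'yan, *Heat Kernel and Analysis on Manifolds*, AMS (2009).

[16] S. Minakshisundaram and Å. Pleijel, Canad. J. Math. 1 (1949) 242; N. Berline, E. Getzler and M. Vergne, *Heat Kernels and Dirac Operators*, Springer (1992), Chapter 2.

[17] G. N. Milstein, J. G. M. Schoenmakers and V. Spokoiny, Bernoulli 10 (2004) 281.

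[18] E. Novak, *Deterministic and Stochastic Error Bounds in Numerical Analysis*, Springer (1988). The method goes back to N. S. Bakhvalov.

[19] T. T. Wu and C. N. Yang, Nucl. Phys. B 107 (1976) 365.

[20] E. B. Davies and N. Mandouvalos, Proc. London Math. Soc. 57 (1988) 182.
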